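# A short proof of the conformality criterion for hyperbolic petals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gumenyuk, Kourou and Roth proved that a hyperbolic petal of a semigroup in the unit disk is conformal at its α-point if and only if a certain integral along a backward orbit converges. We show that their integrand is pointwise comparable to an exact derivative. One integration then gives both implications and locally uniform convergence, for elliptic and non-elliptic semigroups alike.

## 1. Introduction

Let $(\phi_t)_{t\ge0}$ be a continuous one-parameter semigroup of holomorphic self-maps of the unit disk $\mathbb D$. As in [6], we assume that it is not a group of automorphisms.

A *petal* $\Delta$ is a component of the interior of $\bigcap_{t\ge0}\phi_t(\mathbb D)$. It is simply connected, and the semigroup restricts to a group $(\phi_t)_{t\in\mathbb R}$ of automorphisms of $\Delta$. As $t\to+\infty$, all backward orbits $\phi_{-t}(z_0)$ with $z_0\in\Delta$ converge to one point $\sigma\in\partial\mathbb D$, the *α-point* of $\Delta$.

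The petal is *hyperbolic* if $\sigma$ is not the Denjoy–Wolff point. In that case $\sigma$ is a boundary fixed point with angular derivative $\phi_t'(\sigma)=e^{\lambda t}$ for some $\lambda>0$. The petal is *conformal at $\sigma$* if some conformal map of $\mathbb D$ onto $\Delta$ has angular limit $\sigma$ and a finite angular derivative at $1$. For the basic theory of petals see [3] or [2, Chapter 13].

Write $\rho_D$ for the hyperbolic density of a domain $D$, with $\rho_{\mathbb D}(z)=2/(1-|z|^2)$. For $z_0\in\Delta$ and $t\ge0$ put

$$
L(t,z_0)=\log\frac{\rho_\Delta(z_0)}{\rho_{\mathbb D}(\phi_{-t}(z_0))\,|\phi_{-t}'(z_0)|}
=\log\frac{\rho_\Delta(\phi_{-t}(z_0))}{\rho_{\mathbb D}(\phi_{-t}(z_0))}.
\tag{1}
$$

The two expressions agree because $\phi_{-t}$ is an automorphism of $\Delta$. The function $L$ is continuous and nonnegative.

**Theorem 1** (Gumenyuk, Kourou and Roth [6, Theorem 1.1]). *Let $\Delta$ be a hyperbolic petal with α-point $\sigma$, and let $z_0\in\Delta$. Then $\Delta$ is conformal at $\sigma$ if and only if*

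$$
\int_0^\infty L(t,z_0)\,dt<\infty .
$$

*In this case the integral converges for every $z_0\in\Delta$, locally uniformly in $\Delta$.*

### Previous proofs

The original proof passes to the Koenigs domain and applies the Rodin–Warschawski criterion for angular derivatives. It bounds the integral from below using Green's functions, harmonic measure and kernel convergence, and from above using slit domains. Elliptic semigroups need a separate lifting argument.

The simplest earlier route that I know goes through a later theorem of Ivrii and Urbański [7, Theorem B.1] and of Gumenyuk, Kourou, Moucha and Roth [5, Theorem 2]. It states that a holomorphic self-map $\varphi$ of $\mathbb D$ has a finite Carathéodory angular derivative at $1$ if and only if

$$
\int_0^1\bigl(1-D_h\varphi(r)\bigr)\rho_{\mathbb D}(r)\,dr<\infty,
\qquad D_h\varphi(z)=\frac{(1-|z|^2)|\varphi'(z)|}{1-|\varphi(z)|^2}.
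$$

For the harder implication, [7] estimates the geodesic curvature of the image of a radius. The proof in [5] establishes angle preservation and then studies the preimage of a radius, using distortion estimates derived from the three-point Schwarz–Pick lemma. Applied to a Riemann map of $\Delta$, this more general theorem gives Theorem 1 on the one orbit that is a geodesic of $\Delta$. A Harnack-type inequality for $1-D_h\varphi$ then handles the other orbits.

### What is new

We deduce Theorem 1 from a pointwise estimate.

**Theorem 2.** *Let $\Delta$ be a hyperbolic petal, conformal or not, and put*

$$
u(t,z_0)=\frac{1-|\phi_{-t}(z_0)|^2}{|\sigma-\phi_{-t}(z_0)|^2}.
$$

*For every compact $E\subset\Delta$ there are $C,T>0$ such that*

$$
\frac1C\Bigl(\lambda-\frac{\dot u}{u}\Bigr)\le L\le C\Bigl(\lambda-\frac{\dot u}{u}\Bigr)
\qquad(t\ge T,\ z_0\in E),
$$

*where the dot denotes $\partial/\partial t$.*

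The idea is to differentiate $L$. Both $-\dot L$ and $\lambda-\dot u/u$ turn out to be integrals of explicit positive kernels against one Herglotz measure, and the kernels can be compared by the triangle inequality.

The proof needs no auxiliary curves or domains, and no curvature or hyperbolic distortion estimates. It treats both implications and all orbits at once. The authors of [6] suggested comparing two integrals along an orbit (§6.1 and the comment after Question 1 there). Theorem 2 makes such a comparison at the level of integrands.

Sections 2 and 3 contain the whole proof. Section 4 records a by-product, a criterion for conformality in terms of the generator alone.

## 2. Background and normalization

Let $\mathbb H=\{\operatorname{Re}z>0\}$, so that $\rho_{\mathbb H}(z)=1/\operatorname{Re}z$. We use four textbook facts.

**(A) The generator** [1]. There is a holomorphic function $G$ on $\mathbb D$ with $\partial_t\phi_t=G\circ\phi_t$ for $t\ge0$. On a petal this holds for all real $t$, by the group law.

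**(B) The pre-model** ([3, Theorem 3.10 and §4], [2, Chapter 13]; the construction goes back to [8]). For every hyperbolic petal there is a conformal map $\psi$ of $\mathbb H$ onto $\Delta$ with $\phi_t(\psi(z))=\psi(e^{\lambda t}z)$. As $z\to0$ nontangentially,

$$
\psi(z)\to\sigma,\qquad \arg\frac{1-\bar\sigma\psi(z)}{z}\to0 .
$$

This fact is also among the preliminaries of [6]. It holds for conformal and non-conformal petals alike.

**(C) The Julia–Wolff–Carathéodory theorem.** For holomorphic $g:\mathbb H\to\mathbb H$ put

$$
c(g)=\inf_{z\in\mathbb H}\frac{\operatorname{Re}g(z)}{\operatorname{Re}z}.
$$

Both $g(z)/z$ and $\operatorname{Re}g(z)/\operatorname{Re}z$ tend to $c(g)$ as $z\to\infty$ in any sector $|\operatorname{Im}z|\le K\operatorname{Re}z$.

**(D) The Herglotz formula.** A holomorphic function $P$ on $\mathbb H$ with $\operatorname{Re}P\ge0$ has the form

$$
P(w)=aw+ib+\int_{\mathbb R}\Bigl(\frac1{w-is}-\frac{is}{1+s^2}\Bigr)d\mu(s),
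$$

where $a\ge0$, $b\in\mathbb R$, and $\mu$ is a nonnegative measure with $\int(1+s^2)^{-1}d\mu<\infty$.

### Passing to the half-plane

Rescale time so that $\lambda=1$. This affects neither theorem. Conjugate by the map

$$
H(\zeta)=\frac{\sigma+\zeta}{\sigma-\zeta},
$$

which sends $\mathbb D$ onto $\mathbb H$ and $\sigma$ to $\infty$. We keep the names $\phi_t$, $\Delta$, $z_0$, $E$, and write $\widetilde G$ for the generator in $\mathbb H$.

By conformal invariance, (1) holds with $\mathbb H$ in place of $\mathbb D$. Also $u=\operatorname{Re}\phi_{-t}(z_0)$, and $c(\phi_t)=e^{-t}$ for $t\ge0$. By (B), the map $f(z)=H(\psi(1/z))$ sends $\mathbb H$ conformally onto $\Delta$ and satisfies

$$
\phi_{-t}(f(z))=f(e^tz),\qquad
\angle\lim_{z\to\infty}f(z)=\infty,\qquad
\angle\lim_{z\to\infty}\arg\frac{f(z)}z=0 .
\tag{2}
$$

In these coordinates, $\Delta$ is conformal exactly when $c(g)>0$ for some conformal map $g$ of $\mathbb H$ onto $\Delta$. It is known that it suffices to test $f$:

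$$
\Delta\text{ is conformal}\iff c(f)>0 .
\tag{3}
$$

For completeness, here is the reason. Suppose that $c=c(g)>0$, and let $w=f(x)$ with $x\to+\infty$. By (2), the disk $\{\zeta:|c\zeta-w|\le|w|/2\}$ moves to $\infty$ inside a fixed sector. On its boundary $|g(\zeta)-c\zeta|=o(|w|)$, so by Rouché's theorem the disk eventually contains $g^{-1}(w)$. Hence the automorphism $g^{-1}\circ f$ of $\mathbb H$ fixes $\infty$. It therefore has the form $\alpha z+i\beta$ with $\alpha>0$, and $c(f)=\alpha c>0$.

## 3. The proof

### Proof of Theorem 2

Write

$$
z_0=f(z),\qquad \theta=\arg z,\qquad w=w(t)=f(e^tz),\qquad u=\operatorname{Re}w .
$$

Here $z$ ranges over the compact set $f^{-1}(E)$.

**Step 1: limits along the orbit.** We have $\dot w=e^tzf'(e^tz)\ne0$ and

$$
\rho_\Delta(w)=\frac1{\operatorname{Re}(e^tz)\,|f'(e^tz)|}=\frac1{|\dot w|\cos\theta}.
$$

Thus (1) reads

$$
L=\log\frac{u}{|\dot w|\cos\theta}.
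\tag{4}
$$

By (2), the imaginary parts of the holomorphic functions $F_t(z)=\log\bigl(f(e^tz)/(e^tz)\bigr)$ tend to $0$ locally uniformly in $\mathbb H$ as $t\to\infty$. Hence so do the derivatives $F_t'$. Since $\operatorname{Im}F_t(z)=\arg w-\theta$ and $zF_t'(z)=\dot w/w-1$, we get

$$
\arg w\to\theta,\qquad \dot w/w\to1,
$$

uniformly for $z_0\in E$. Now $u=|w|\cos(\arg w)$ and $|\dot u-u|\le|\dot w-w|$. It follows, again uniformly, that

$$
\dot u/u\to1,\qquad u\to\infty,\qquad L\to0 .
\tag{5}
$$

**Step 2: two identities.** Since $c(\phi_t)=e^{-t}$, we have $\operatorname{Re}\phi_t(\zeta)\ge e^{-t}\operatorname{Re}\zeta$ for $\zeta\in\mathbb H$ and $t\ge0$, with equality at $t=0$. Differentiating at $t=0$ gives the familiar infinitesimal form of Julia's inequality: the function

$$
P(\zeta)=\widetilde G(\zeta)+\zeta
$$

has nonnegative real part. Represent $P$ as in (D). By (A), the backward orbit satisfies $\dot w=w-P(w)$, so

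$$
\frac{\dot u}{u}=1-\frac{\operatorname{Re}P(w)}u,\qquad
\frac{\ddot w}{\dot w}=1-P'(w).
$$

In particular $1-\dot u/u\ge a$, and (5) forces $a=0$. Therefore

$$
1-\frac{\dot u}u=\int_{\mathbb R}\frac{d\mu(s)}{|w-is|^2}.
\tag{6}
$$

Differentiating (4), we obtain

$$
\begin{aligned}
-\dot L&=\operatorname{Re}\frac{\ddot w}{\dot w}-\frac{\dot u}u
=\frac{\operatorname{Re}P(w)}u-\operatorname{Re}P'(w)\\
&=\int_{\mathbb R}\Bigl(\frac1{|w-is|^2}+\operatorname{Re}\frac1{(w-is)^2}\Bigr)d\mu(s)
=\int_{\mathbb R}\frac{2u^2\,d\mu(s)}{|w-is|^4}.
\end{aligned}
\tag{7}
$$

Here and below, the condition $\int(1+s^2)^{-1}d\mu<\infty$ justifies differentiation under the integral sign.

**Step 3: comparison.** By Step 1 there are $K,T>0$ such that

$$
|\operatorname{Im}w|\le Ku,\qquad \tfrac12\le\dot u/u\le2
\qquad(t\ge T,\ z_0\in E).
$$

In this range, write $X\asymp Y$ if $C^{-1}Y\le X\le CY$ with $C$ depending only on $K$.

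For real $s$, the numbers $|w-is|$ and $|u-is|$ are both at least $u$, and they differ by at most $Ku$. Each is therefore at most $1+K$ times the other, so

$$
|w-is|^2\asymp u^2+s^2 .
$$

Put

$$
M(x)=\int_{\mathbb R}\frac{d\mu(s)}{x^2+s^2}\qquad(x>0).
$$

Then (6) gives $1-\dot u/u\asymp M(u)$, while (7) gives

$$
-\dot L\asymp\int_{\mathbb R}\frac{2u\dot u\,d\mu(s)}{(u^2+s^2)^2}=-\frac{d}{dt}M(u).
$$

Both $L$ and $M(u)$ tend to $0$ as $t\to\infty$, by (5) and dominated convergence. Integrating from $t$ to $\infty$ gives $L\asymp M(u)$. Hence

$$
L\asymp M(u)\asymp1-\frac{\dot u}{u}\qquad(t\ge T,\ z_0\in E).
\tag{8}
$$

This proves Theorem 2. ∎

### Proof of Theorem 1

Let $E\subset\Delta$ be any compact set, keep the notation above, and put

$$
q(t)=\frac{\operatorname{Re}f(e^tz)}{\operatorname{Re}(e^tz)}=\frac{e^{-t}u}{\operatorname{Re}z}.
$$

Then $1-\dot u/u=-\frac{d}{dt}\log q$. By (C), $q(t)\to c(f)$ uniformly for $z_0\in E$. Integrating (8) gives

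$$
\int_R^\infty L(t,z_0)\,dt\asymp\log\frac{q(R)}{c(f)}
\qquad(R\ge T,\ z_0\in E),
$$

where the right side is $+\infty$ if $c(f)=0$.

If $c(f)=0$, the integral therefore diverges at every point of $E$. If $c(f)>0$, it converges at every point of $E$, and its tails tend to $0$ uniformly on $E$. By (3), this is Theorem 1. ∎

## 4. A criterion in terms of the generator

Question 4 of [6] asks what conformality of a petal implies about the generator. The middle term of (8) gives a necessary and sufficient condition. For criteria of a similar kind concerning the rate of *forward* convergence, see Cruz-Zamorano and Zarvalis [4].

**Corollary 3.** *Let $\Delta$ be a hyperbolic petal with α-point $\sigma$. Let $G$ be the generator in $\mathbb D$, and let $\mu$ be the measure of Step 2. The following are equivalent:*

1. *$\Delta$ is conformal at $\sigma$;*
2. $\displaystyle\int_{|s|>1}\frac{\log|s|}{s^2}\,d\mu(s)<\infty$;
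3. $\displaystyle\int_0^1\Bigl(\lambda-\operatorname{Re}\frac{G(r\sigma)}{r\sigma-\sigma}\Bigr)\frac{dr}{1-r}<\infty$.

*Proof.* Rescaling time multiplies $G$ and $\lambda$ by the same positive factor, so we may take $\lambda=1$. By Theorem 1, (8) and $\dot u/u\to1$, condition 1 is equivalent to

$$
\int_1^\infty M(x)\,\frac{dx}x<\infty .
\tag{9}
$$

By Tonelli's theorem this integral equals $\int_{\mathbb R}\frac{\log(1+s^2)}{2s^2}\,d\mu(s)$, with the integrand read as $1/2$ at $s=0$. So (9) is equivalent to condition 2.

Now put $x=H(r\sigma)=(1+r)/(1-r)$. From $M(x)=1+\operatorname{Re}\widetilde G(x)/x$ and $\widetilde G(x)=H'(r\sigma)G(r\sigma)$ we get

$$
1-\operatorname{Re}\frac{G(r\sigma)}{r\sigma-\sigma}=\frac{1+r}2\,M(x)+\frac{1-r}2 .
$$

Since $dx/x=2\,dr/(1-r^2)$, condition 3 is also equivalent to (9). ∎
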